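\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Simulation and strong aperiodicity for extensions of non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a finitely generated non-amenable normal subgroup of a finitely generated group $G$. We show that every effectively closed subshift on $G/N$ pulls back to a sofic subshift on $G$. The extension need not split, the action of $G$ on $N$ is arbitrary, and nothing is assumed about presentations or word problems. We deduce that if $N$ has a strongly aperiodic subshift of finite type and $G/N$ has decidable word problem, then $G$ has a strongly aperiodic subshift of finite type. In particular, a recursively presented group with a one ended hyperbolic normal subgroup has such a subshift if and only if its word problem is decidable.
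\end{abstract}

\section{Introduction}
\label{section:intro}

Let $G$ be a finitely generated group and $A$ a finite set. We let $G$ act on $A^{G}$ by
$$(\sigma\cdot h)(g)=\sigma(hg),$$
and we call a closed invariant subset a subshift. A subshift is of finite type (an SFT) if it is cut out by a local rule, that is, by one condition on the values of $\sigma$ on $gF$, imposed at every $g\in G$, where $F\subset G$ is finite. It is sofic if it is the image of an SFT under a continuous equivariant map. A nonempty subshift is strongly aperiodic if each of its points has trivial stabilizer.

\paragraph{Effectively closed subshifts (see \cite{abs}).} A much larger class of subshifts is obtained by letting an algorithm list the forbidden patterns. Since the word problem may be undecidable, the patterns are described by words.

\begin{definition}
\label{definition:effective}
Let $Q$ be a group with a finite generating set $S$. A pattern coding is a finite list $(u_{1},a_{1}),\ldots,(u_{k},a_{k})$ of pairs in $S^{*}\times A$. It occurs in $\eta\in A^{Q}$ at $q\in Q$ if $\eta(qu_{i})=a_{i}$ for all $i$. A subshift $Y\subset A^{Q}$ is effectively closed if there is a recursively enumerable set of pattern codings such that $Y$ consists of the configurations in which none of them occurs.
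\end{definition}

This notion does not depend on $S$.

\subsection{Simulation and aperiodicity.}
Suppose that
$$1\longrightarrow N\longrightarrow G\stackrel{\pi}{\longrightarrow} Q\longrightarrow 1$$
is exact. A subshift $Y\subset A^{Q}$ has a pullback $\pi^{*}Y=\{\eta\circ\pi:\eta\in Y\}\subset A^{G}$.

\begin{definition}[see \cite{bcv}]
We say that $G$ simulates $Q$ if $\pi^{*}Y$ is sofic for every effectively closed subshift $Y$ on $Q$.
\end{definition}

Simulation is one of the main sources of aperiodic SFTs. Aubrun, Barbieri and Thomass\'e \cite{abt} showed that every finitely generated group with decidable word problem has an effectively closed strongly aperiodic subshift. If $Q$ is such a group and $G$ simulates $Q$, we therefore get a nonempty SFT on $G$ whose stabilizers all lie in $N$.

\subsection{Known results}
This paper concerns two questions.
\begin{itemize}
\item Which groups have a strongly aperiodic SFT?
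\item Which extensions simulate their quotients?
\end{itemize}

\paragraph{Which groups have a strongly aperiodic SFT?} The first example was $\ZZ^{2}$ \cite{berger}. Cohen \cite{cohen} showed that a group with at least two ends has none, and that having one is a quasi isometry invariant of finitely presented torsion free groups. Jeandel \cite{jeandel} showed that a recursively presented group which has one must have decidable word problem. It is natural to ask whether these are the only obstructions. They are for hyperbolic groups, by work of Cohen, Goodman-Strauss and Rieck \cite{cgr}. They are also for direct products of two infinite finitely generated, recursively presented groups, one of which is non-amenable, by work of Barbieri, Sablik and Salo \cite{bss2}.

\paragraph{Which extensions simulate their quotients?} The subject begins with Hochman \cite{hochman}. Aubrun and Sablik \cite{as} and Durand, Romashchenko and Shen \cite{drs} then showed that $\ZZ^{d+1}$ simulates $\ZZ^{d}$. Barbieri and Sablik \cite{bs} treated $\ZZ^{d}\rtimes Q$ for $d\geq 2$, and Barbieri \cite{barbieri} treated $H_{1}\times H_{2}\times Q$ for infinite finitely generated $H_{i}$. Bartholdi and Salo \cite{bartholdisalo} formulate the question for a general short exact sequence and answer it for the lamplighter group over $\ZZ$. Some groups, such as $F_{2}\times F_{2}$, even simulate themselves, and this property passes from a normal subgroup to any finitely generated, recursively presented group containing it \cite{bss1}.

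The result closest to ours is that of \cite{bss2}: the direct product $N\times Q$ simulates $Q$ when $N$ is finitely generated and non-amenable and $Q$ has decidable word problem. Its proof uses the product structure to lay a rooted tree of copies of $Q$ over each point. In a general extension there are no such copies. Even for a mapping torus $N\rtimes\ZZ$, two parallel lifts of the quotient may diverge as fast as possible in both directions.

\subsection{Extensions of non-amenable groups}
Our main theorem removes every hypothesis on the way in which $N$ and $Q$ are put together.

\begin{theorem}
\label{theorem:main}
Let $G$ be a finitely generated group and $N$ a finitely generated non-amenable normal subgroup. Then $G$ simulates $G/N$.
\end{theorem}

For example, the fundamental group of any fibered hyperbolic $3$-manifold simulates $\ZZ$. By the Rips construction \cite{rips}, every finitely presented group is simulated by a hyperbolic group. For aperiodicity we obtain the following two results.

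\begin{theorem}
\label{theorem:inherit}
Let $G$ be a finitely generated group and $N$ a finitely generated non-amenable normal subgroup such that $G/N$ has decidable word problem. If $N$ has a strongly aperiodic SFT, then so does $G$.
\end{theorem}

\begin{theorem}
\label{theorem:hyperbolic}
Let $G$ be a finitely generated, recursively presented group which contains a one ended hyperbolic group as a normal subgroup. Then $G$ has a strongly aperiodic SFT if and only if $G$ has decidable word problem.
\end{theorem}

Theorem \ref{theorem:hyperbolic} applies to every extension of a closed hyperbolic surface group by a finitely generated group with decidable word problem. It also applies to every finitely generated group between $\operatorname{Inn}(H)$ and $\operatorname{Aut}(H)$, for $H$ one ended and hyperbolic.

\paragraph{Remark.} Finite generation of $N$ cannot be dropped from Theorem \ref{theorem:main}. The restriction of a nonempty sofic subshift on $F_{2}=\langle a,b\rangle$ to $\langle a\rangle$ is sofic, and so has a periodic point. Hence $F_{2}$ does not simulate its quotient $\langle a\rangle$. We do not treat amenable kernels. Nor do we decide whether every one ended finitely presented group with decidable word problem has a strongly aperiodic SFT.

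\paragraph{Idea of the proof.} We never draw a space-time diagram in $G$. Instead, a finite automaton walks on $G$, and its memory is its position inside the current coset of $N$. Non-amenability gives a Lipschitz map $\Theta:G\to\ZZ^{d}$ whose value the automaton can change at will without leaving its coset. Finite generation of $N$, together with a single line in $Q$, lets local rules write a sequence of symbols along a linear form in $\Theta$, so that all points of a coset read the same sequence. A theorem of Greenfeld and Tao forces these sequences to be $p$-adic, and this turns the coordinates of $\Theta$ into counters. Finally, the SFT records at each point only the set of states in which the automaton can be there. This is a bounded amount of data, however many runs pass through the point.

\subsection{Organization.}
Section \ref{section:steering} constructs $\Theta$ (Theorem \ref{theorem:steering}). Section \ref{section:rulers} explains how an automaton can count with $p$-adic valuations (Proposition \ref{proposition:automaton}). Section \ref{section:simulation} defines the SFT and proves Theorem \ref{theorem:main}. Theorems \ref{theorem:inherit} and \ref{theorem:hyperbolic} are deduced in Section \ref{section:aperiodicity}.

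\subsection{Notation.}
A generating set is a finite alphabet, closed under formal inversion, with a map to the group. We use the same symbol for a word and for the element it represents. The norm on $\ZZ^{d}$ is the sup norm. We write $\ZZ_{p}$ for the $p$-adic integers and $\nu$ for the $p$-adic valuation, with $\nu(0)=\infty$. For nonzero $x\in\ZZ_{p}$, the last nonzero digit of $x$ is
$$f_{p}(x)=x/p^{\nu(x)}\bmod p\ \in\ \FF_{p}^{\times}.$$
This function is multiplicative.

\section{Steering a Lipschitz map from inside a non-amenable subgroup.}
\label{section:steering}
In this section we construct a Lipschitz map $G\to\ZZ^{d}$ which can be moved in any direction, from any point, by a bounded element of $N$. We choose the required elements at random, and use the Lov\'asz local lemma to make the choices compatible. This is modelled on Kun's construction of Lipschitz subgraphs of large girth \cite{kun}.

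\begin{theorem}
\label{theorem:steering}
Let $G$ be a group with generating set $S$, let $N$ be a finitely generated non-amenable subgroup, and let $d\geq 1$. Put $U=\{u\in\ZZ^{d}:\|u\|\leq 2\}$. There are a finite set $W\subset N$ and a map $\Theta:G\to\ZZ^{d}$ with the following properties.
\begin{itemize}
\item[(a)] $\|\Theta(gs)-\Theta(g)\|\leq 1$ for all $g\in G$ and $s\in S$.
\item[(b)] For all $g\in G$ and $u\in U$, there is $w\in W$ with $\Theta(gw)-\Theta(g)=u$.
\end{itemize}
\end{theorem}

\paragraph{Random arrows.} Let $D=|S|+2|U|$. For a finitely supported symmetric probability measure $\mu$ on $N$, consider the operator
$$(P\xi)(g)=\sum_{w}\mu(w)\xi(gw)$$
on $\ell^{2}(G)$. It is a direct sum of copies of the corresponding operator on $\ell^{2}(N)$. By Kesten's criterion \cite{kesten}, it has norm less than $1$ for a suitable $\mu$. After replacing $\mu$ by a convolution power, we may assume that its norm $\rho$ satisfies $2D^{3}\rho\leq 1/3$. Let $W$ be the support of $\mu$.

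Given a function $\omega:G\times U\to W$, draw an arrow labelled $u$ from $g$ to $g\,\omega(g,u)$ for each pair $(g,u)$. A walk is a sequence of steps in $G$, each of which is either a letter step from some $g$ to $gs$, or the traversal of an arrow in either direction. A closed walk is \emph{bad} if it traverses $k$ arrows, all distinct, and has fewer than $2k$ letter steps.

\begin{lemma}
\label{lemma:nobad}
For some $\omega$ there is no bad closed walk.
\end{lemma}

\begin{proof}
Choose the values $\omega(g,u)$ independently with law $\mu$. A potential bad walk is specified by its cyclic sequence of vertices together with a marking of each step. A marking is a letter of $S$, or a label in $U$ and a direction, so there are $D$ possible markings of a step. If the walk has $k$ arrows, then the event $B$ that it is actually present prescribes the values of $k$ distinct variables $\omega(g,u)$. Its probability is the product of the $k$ corresponding values of $\mu$. We write $k=k(B)$.

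Fix a variable $\omega(g,u)$ and an integer $k\geq 1$. A potential bad walk which involves this variable passes through $g$, so we may read it starting from $g$. If it has $k$ arrows, then it has fewer than $3k$ steps, so there are at most $D^{3k}$ possible sequences of markings. For a fixed sequence, the sum of the probabilities is at most
$$\langle O_{1}O_{2}\cdots O_{n}\delta_{g},\delta_{g}\rangle,$$
where $O_{i}$ is a right translation for a letter step, and is $P$ for an arrow traversed in either direction. This is at most $\rho^{k}$. Hence, setting $x(B)=2^{k(B)}\Pr(B)$, we have
$$\sum_{B\text{ involves }\omega(g,u)}x(B)\ \leq\ \sum_{k\geq 1}(2D^{3}\rho)^{k}\ \leq\ \frac12 .$$
So the product of the numbers $1-x(B)$ over the events involving any one variable is at least $1/2$. It follows that for each event $B$,
$$\Pr(B)=2^{-k(B)}x(B)\leq x(B)\prod_{B'}(1-x(B')),$$
where $B'$ ranges over the other events which share a variable with $B$. By the local lemma \cite[Lemma 5.1.1]{alonspencer}, any finite set of these events can be avoided. By compactness of $W^{G\times U}$, all of them can be avoided at once.
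\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:steering}]
Take $\omega$ as in the lemma and fix a coordinate $i$. Give each letter step the cost $1$. Give an arrow labelled $u$ the cost $u_{i}$ when it is traversed forwards, and $-u_{i}$ when it is traversed backwards.

Every closed walk has nonnegative cost. Indeed, it decomposes into closed walks with no repeated vertex. Such a walk either goes forth and back along one arrow, and costs $0$, or uses $k$ distinct arrows. In the second case it has at least $2k$ letter steps, while each arrow costs at least $-2$.

The costs of the walks from $1$ to $g$ are therefore integers bounded below. Let $\Theta_{i}(g)$ be the least of them. Along any step, $\Theta_{i}$ increases by at most the cost of that step. Applying this to a step and to its reverse gives $|\Theta_{i}(gs)-\Theta_{i}(g)|\leq 1$ and $\Theta_{i}(g\,\omega(g,u))-\Theta_{i}(g)=u_{i}$.
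\end{proof}

\section{Counting with valuations.}
\label{section:rulers}
In this section we show that a finite automaton can recognize an effectively closed subshift, provided it carries finitely many integer coordinates which it can increase and can compare $p$-adically. We first describe the machines to be imitated. They are a variant of the group walking machines of \cite{salotorma,abs}.

\subsection{Walking machines.}
Fix a generating alphabet $S$ and a finite set $A$. A \emph{walking machine} is a finite program with registers $r_{1},\ldots,r_{m}$, which hold natural numbers and are initially zero. It runs on a configuration $\eta\in A^{H}$, where $H$ is any group generated by $S$, and has a current position $q\in H$. Its instructions are the following.
\begin{itemize}
\item Set $r_{i}$ equal to $0$, to $r_{j}$, or to $r_{j}+1$.
\item Jump to a given line if $r_{i}=r_{j}$, or if $\eta(q)=a$.
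\item Move from $q$ to $qs$.
\item Reject.
\end{itemize}

\begin{lemma}
\label{lemma:machine}
Let $Y\subset A^{Q}$ be effectively closed. There is a walking machine $\cM$ such that $\eta\in Y$ if and only if $\cM$ does not reject $\eta$ from any starting position.
\end{lemma}

\begin{proof}
The register instructions include those of the unlimited register machine, which computes all partial recursive functions \cite{cutland}. So $\cM$ can enumerate the pattern codings defining $Y$. For each pair $(u_{i},a_{i})$ in a coding, it walks along $u_{i}$, compares the symbol there with $a_{i}$, and walks back. It rejects if all the comparisons for one coding succeed.
\end{proof}

\subsection{Rulers.}
Fix a prime $p>48$ and put $M=p^{2}$.

\begin{definition}
\label{definition:ruler}
Let $b\in\ZZ\cup\{-\infty\}$. A function $T:\ZZ^{2}\to\{0,1\}$ is a ruler above $b$ if there are $\alpha,\beta\in\ZZ_{p}$ such that, for all integers $x,y\geq b$, we have $y+\beta\neq 0$ and
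$$T(x,y)=1\iff\nu(x+\alpha)\geq\nu(y+\beta).$$
We say that $T$ ticks at $(x,y)$ if $T(x,y)=1$, and we call $\nu(y+\beta)$ the value of $T$ at $y$.
\end{definition}

We shall use two facts about a ruler in the range $x,y\geq b$. If its value at $y$ is $k$, then as $x$ increases it ticks exactly once every $p^{k}$ steps. As $y$ increases, its value is equal to each natural number infinitely often.

Our rulers come from the $p$-adic Sudoku of Greenfeld and Tao, which builds on ideas of Aanderaa and Lewis \cite{al}. Let $\cS$ be the set of functions $\gamma:\{0,\ldots,M-1\}\to\FF_{p}^{\times}$ for which there exist integers $a,b$, not both divisible by $p$, such that $\gamma(n)=f_{p}(an+b)$ whenever $\nu(an+b)\leq 1$.

\begin{theorem}[Greenfeld and Tao {\cite[\S 4]{gt}}]
\label{theorem:gt}
Let $F:\{0,\ldots,M-1\}\times\ZZ\to\FF_{p}^{\times}$. Suppose that the function $n\mapsto F(n,x+ny)$ lies in $\cS$ for all $x,y\in\ZZ$, and that no column $c\mapsto F(n,c)$ is constant. Then there are $C_{0},C_{1},C_{2}\in\ZZ_{p}$ with $\nu(C_{2})=0$ such that
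$$F(n,c)=f_{p}(C_{0}+C_{1}n+C_{2}c)$$
whenever the argument of $f_{p}$ is nonzero.
\end{theorem}

\begin{lemma}
\label{lemma:tick}
Let $x,y\in\ZZ_{p}$ satisfy $y\neq 0$ and $x+ny\neq 0$ for $0\leq n<M$. Then $n\mapsto f_{p}(x+ny)$ lies in $\cS$, and it is nonconstant if and only if $\nu(x)\geq\nu(y)$.
\end{lemma}

\begin{proof}
Dividing by a power of $p$, we may assume that $x$ and $y$ are not both divisible by $p$. Integers congruent to $y$ and $x$ modulo $p^{2}$ then witness membership in $\cS$. If $\nu(x)<\nu(y)$, then every value is $f_{p}(x)$. Otherwise $y$ is a unit, so $x+ny$ runs through all residues modulo $p$.
\end{proof}

\begin{corollary}
\label{corollary:ruler}
Let $F$ be as in Theorem \ref{theorem:gt}. Put $T(x,y)=1$ if $n\mapsto F(n,x+ny)$ is nonconstant, and $T(x,y)=0$ otherwise. Then $T$ is a ruler above some $b\in\ZZ$.
\end{corollary}

\begin{proof}
Let $\alpha=C_{0}/C_{2}$ and $\beta=C_{1}/C_{2}$. For each $n$, at most one integer $c$ satisfies $c+\alpha+n\beta=0$. So for all large $x$ and $y$ we have $y+\beta\neq 0$, and the numbers $(x+\alpha)+n(y+\beta)$ are nonzero. Then
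$$F(n,x+ny)=f_{p}(C_{2})\,f_{p}\bigl((x+\alpha)+n(y+\beta)\bigr),$$
and Lemma \ref{lemma:tick} applies.
\end{proof}

\subsection{Automata which read rulers.}
Let $\cM$ be a walking machine with $m$ registers. Put $d=2(m+1)$, and write the points of $\ZZ^{d}$ as $v=(x_{0},y_{0},\ldots,x_{m},y_{m})$.

\begin{definition}
A field of rulers on a group $H$ is a family $(T_{q,r})$, indexed by $q\in H$ and $0\leq r\leq m$, in which each $T_{q,r}$ is a ruler above some $b_{q,r}$. It is perfect if we may take every $b_{q,r}=-\infty$. We write $T(q,v)=(T_{q,r}(x_{r},y_{r}))_{r}\in\{0,1\}^{m+1}$.
\end{definition}

An \emph{automaton} consists of a finite set $E$ of states, an initial state $e_{0}$, a rejecting state $e_{\dagger}$, and a transition function $\delta$. This function assigns to each element of $E\times A\times\{0,1\}^{m+1}$ a triple $(e',s,u)$, where $e'\in E$, where $s$ is a letter of $S$ or the empty word, and where $u\in\ZZ^{d}$ is zero or a standard basis vector. Given $\eta\in A^{H}$ and a field of rulers on $H$, the automaton passes from $(e,q,v)$ to $(e',qs,v+u)$, where
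$$(e',s,u)=\delta(e,\eta(q),T(q,v)).$$
It rejects from $(q,v)$ if the run starting at $(e_{0},q,v)$ reaches the state $e_{\dagger}$.

\begin{proposition}
\label{proposition:automaton}
There is an automaton with the following properties, for every group $H$ generated by $S$, every $\eta\in A^{H}$, every field of rulers on $H$, and every $q\in H$.
\begin{itemize}
\item[(a)] If the field is perfect and $\cM$ does not reject from $q$, then the automaton does not reject from $(q,v)$ for any $v$.
\item[(b)] If $\cM$ rejects from $q$, then the automaton rejects from $(q,v)$ whenever all coordinates of $v$ are large enough.
\end{itemize}
\end{proposition}

\begin{proof}
We write $[q,r]$ for the value of $T_{q,r}$ at the current coordinate $y_{r}$. For now, suppose that all coordinates lie above the thresholds of the rulers being consulted. We describe three subroutines, each using finitely many states. In the first two, $r\neq r'$ and $\epsilon\in\{0,1\}$, and $q'$ is equal to $q$ or to $qs$ for a given letter $s$. The automaton can consult both $T_{q,r}$ and $T_{q',r'}$ by moving back and forth along $s$, which does not change $v$.

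\emph{Testing whether $[q',r']=[q,r]+\epsilon$.} Increase $x_{r}$ until $T_{q,r}$ ticks, and increase $x_{r'}$ until $T_{q',r'}$ ticks. Then repeatedly increase both coordinates by one, until either $T_{q,r}$ has ticked $p^{\epsilon}$ more times or $T_{q',r'}$ has ticked once more. The first event takes $p^{[q,r]+\epsilon}$ rounds and the second takes $p^{[q',r']}$ rounds. Answer yes if they happen in the same round. The test terminates and changes no $y$-coordinate.

\emph{Setting $[q',r']$ equal to $[q,r]+\epsilon$.} Increase $y_{r'}$ until the test answers yes. This terminates, and $y_{r'}$ is the only $y$-coordinate to change.

\emph{Setting $[q,r]$ equal to $0$.} Increase $y_{r}$ until $T_{q,r}$ ticks at two consecutive values of $x_{r}$. This is checked by increasing $x_{r}$ once for each value of $y_{r}$.

The automaton now imitates $\cM$ instruction by instruction. When $\cM$ is at $q$, the automaton is at $q$, and $[q,i]$ is the content of $r_{i}$ for $1\leq i\leq m$. The index $0$ serves as scratch space. The automaton begins by setting each $[q,i]$ equal to $0$. To set $r_{i}$ equal to $r_{j}+\epsilon$, it sets $[q,0]$ equal to $[q,j]$, and then sets $[q,i]$ equal to $[q,0]+\epsilon$. Jumps are decided by the test or by reading $\eta(q)$.

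Finally, suppose that $\cM$ moves from $q$ to $qs$. The rulers at $qs$ may be unrelated to those at $q$, so the registers must be copied. For $i=1,\ldots,m$ in turn, the automaton sets $[q,0]$ equal to $[q,i]$, and then sets $[qs,i]$ equal to $[q,0]$. This changes only $y_{0}$ and $y_{i}$ among the $y$-coordinates, so it disturbs no other register. The automaton then moves to $qs$.

For a perfect field the imitation is always faithful, which gives (a). For (b), note that the automaton consults only rulers at points visited by $\cM$, and that its coordinates never decrease. A rejecting run of $\cM$ visits finitely many points, so it suffices to start above finitely many thresholds.
\end{proof}

\section{The simulating subshift.}
\label{section:simulation}
We now prove Theorem \ref{theorem:main}. Let $Q=G/N$, let $\pi:G\to Q$ be the projection, and let $Y\subset A^{Q}$ be effectively closed. If $Q$ is finite, then $\pi^{*}Y$ is already an SFT, because $N$ is finitely generated. So we assume that $Q$ is infinite.

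\subsection{The local rules.}
By a theorem of Seward \cite{seward}, every infinite finitely generated group carries a translation-like action of $\ZZ$. That is, there is a bijection $\phi:Q\to Q$ with no finite orbit such that $q^{-1}\phi(q)$ takes finitely many values. Choose $\tau:Q\to\ZZ$ with $\tau(\phi(q))=\tau(q)+1$.

Choose a generating alphabet $S$ for $G$ which contains a generating alphabet $S_{N}$ for $N$, and which contains, for each $q$, a letter $s_{q}$ with $\phi(q)=q\,\pi(s_{q})$. For $s\in S$ and $a\in S_{N}$, choose a word $c(s,a)$ in $S_{N}$ equal to $s^{-1}as$ in $G$. Let $\Lambda\geq 1$ bound the lengths of these words. Define a finitely presented group
$$\hat G=\bigl\langle\, S\ \big|\ ss^{-1}=1,\ \ s^{-1}as=c(s,a)\quad(s\in S,\ a\in S_{N})\,\bigr\rangle .$$
It maps onto $G$. The subgroup $\hat N$ generated by $S_{N}$ is normal in $\hat G$, and $\hat Q=\hat G/\hat N$ maps onto $Q$.

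Let $\cM$ be the machine of Lemma \ref{lemma:machine}, let $d=2(m+1)$, and take the automaton of Proposition \ref{proposition:automaton}. Let $U$, $W$ and $\Theta$ be given by Theorem \ref{theorem:steering} for this $S$ and $d$. We regard $W$ as a finite set of words in $S_{N}$. Put
$$K=(\Lambda+2)M,\qquad R=(2\Lambda+4)M.$$
For $0\leq r\leq m$ and $0\leq n<M$, define a linear form on $\ZZ^{d}$ by $\ell_{r,n}(v)=x_{r}+ny_{r}$. Note that $|\ell_{r,n}(v)|\leq M\|v\|$.

A configuration $\sigma$ will carry the following data at each $g\in G$.
\begin{itemize}
\item A symbol $\sigma_{A}(g)\in A$.
\item Two letters $\sigma_{+}(g),\sigma_{-}(g)\in S$.
\item For each $s\in S$, a vector $\sigma_{d}(g,s)\in\{-1,0,1\}^{d}$.
\item For each $r$ and $n$, a window $\sigma_{r,n}(g):\{-R,\ldots,R\}\to\FF_{p}^{\times}$.
\item A set of states $\sigma_{E}(g)\subset E$.
\end{itemize}
The vectors $\sigma_{d}$ play the role of the derivative of a Lipschitz map, as in \cite[\S 3]{cohen}. For a word $w=s_{1}\cdots s_{k}$ we write
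$$\int_{g\cdot w}\sigma_{d}=\sum_{i=1}^{k}\sigma_{d}(gs_{1}\cdots s_{i-1},s_{i}).$$
We define $T_{\sigma}(g)\in\{0,1\}^{m+1}$ by letting its $r$th coordinate be $1$ exactly when $n\mapsto\sigma_{r,n}(g)(0)$ is nonconstant.

\begin{definition}
\label{definition:X}
Let $X$ be the set of configurations which satisfy the following rules at every $g\in G$.
\begin{itemize}
\item[(1)] The data $\sigma_{A},\sigma_{+},\sigma_{-}$ agree at $g$ and $ga$ for all $a\in S_{N}$. Moreover $\sigma_{\mp}(g\,\sigma_{\pm}(g))=\sigma_{\pm}(g)^{-1}$.
\item[(2)] $\int_{g\cdot w}\sigma_{d}=0$ for each defining relator $w$ of $\hat G$.
\item[(3)] For each $u\in U$ there is $w\in W$ with $\int_{g\cdot w}\sigma_{d}=u$.
\item[(4)] For all $r,n$, all $a\in S_{N}$, and $s=\sigma_{+}(g)$, we have
\begin{align*}
\sigma_{r,n}(ga)(j)&=\sigma_{r,n}(g)\bigl(j+\ell_{r,n}(\sigma_{d}(g,a))\bigr),\\
\sigma_{r,n}(gs)(j)&=\sigma_{r,n}(g)\bigl(j+\ell_{r,n}(\sigma_{d}(g,s))+K\bigr),
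\end{align*}
whenever both sides are defined.
\item[(5)] No window $\sigma_{r,n}(g)$ is constant, and for each $r$ the function $n\mapsto\sigma_{r,n}(g)(0)$ lies in $\cS$.
\item[(6)] We have $e_{0}\in\sigma_{E}(g)$ and $e_{\dagger}\notin\sigma_{E}(g)$. If $e\in\sigma_{E}(g)$ and $\delta(e,\sigma_{A}(g),T_{\sigma}(g))=(e',s,u)$, then $e'\in\sigma_{E}(gsw)$ for every $w\in W$ with $\int_{g\cdot sw}\sigma_{d}=u$.
\end{itemize}
\end{definition}

Each rule involves only a bounded neighborhood of $g$, so $X$ is an SFT. Theorem \ref{theorem:main} will follow once we show that the image of $X$ under $\sigma\mapsto\sigma_{A}$ is $\pi^{*}Y$. We prove the two inclusions in turn.

\subsection{Every point of $Y$ is represented.}

\begin{proposition}
\label{proposition:complete}
For each $\eta\in Y$ there is $\sigma\in X$ with $\sigma_{A}=\eta\circ\pi$.
\end{proposition}

\begin{proof}
For $g\in G$ with $\pi(g)=q$, put
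$$\sigma_{A}(g)=\eta(q),\quad\sigma_{+}(g)=s_{q},\quad\sigma_{-}(g)=(s_{\phi^{-1}(q)})^{-1},\quad\sigma_{d}(g,s)=\Theta(gs)-\Theta(g).$$
Rules (1), (2) and (3) hold by the choice of the letters $s_{q}$ and by Theorem \ref{theorem:steering}.

Since $\ZZ_{p}$ is uncountable, we can choose $\alpha,\beta\in\ZZ_{p}$ such that neither $\beta$ nor any $\alpha+n\beta$, for $0\leq n<M$, is an integer. Put
$$\sigma_{r,n}(g)(j)=f_{p}\bigl(\ell_{r,n}(\Theta(g))+K\tau(q)+j+\alpha+n\beta\bigr).$$
Rule (4) is immediate. The arguments of $f_{p}$ in one window meet every residue class modulo $p$, so the window is not constant. If $\Theta(g)=v$, then
$$\sigma_{r,n}(g)(0)=f_{p}\bigl((x_{r}+K\tau(q)+\alpha)+n(y_{r}+\beta)\bigr).$$
By Lemma \ref{lemma:tick}, rule (5) holds. The same lemma shows that $T_{\sigma}(g)=T(\pi(g),\Theta(g))$, where $T$ is the perfect field of rulers on $Q$ given by
$$T_{q,r}(x,y)=1\iff\nu(x+K\tau(q)+\alpha)\geq\nu(y+\beta).$$

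Run the automaton on $\eta$ and $T$ from all triples $(e_{0},q,v)$ at once. Let $\sigma_{E}(g)$ be the set of states $e$ such that $(e,\pi(g),\Theta(g))$ appears in one of these runs. This set contains $e_{0}$. By Proposition \ref{proposition:automaton}(a), it does not contain $e_{\dagger}$. If $w\in W$ and $\int_{g\cdot sw}\sigma_{d}=u$, then $\pi(gsw)=\pi(g)\pi(s)$ and $\Theta(gsw)=\Theta(g)+u$. This gives the rest of rule (6).
\end{proof}

\subsection{Only points of $Y$ are represented.}
Fix $\sigma\in X$. By rule (1), $\sigma_{A}=\eta\circ\pi$ for some $\eta\in A^{Q}$. We must show that $\eta\in Y$.

As $G$ need not be finitely presented, $\sigma_{d}$ need not be the derivative of a map on $G$. We therefore pull $\sigma$ back to $\hat G$, and keep its name. The rules are stated in terms of words, so they continue to hold. By rule (2), there is a map $\hat\Theta:\hat G\to\ZZ^{d}$ with
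$$\hat\Theta(gs)-\hat\Theta(g)=\sigma_{d}(g,s).$$
By rule (3), $\hat\Theta$ maps each coset of $\hat N$ \emph{onto} $\ZZ^{d}$.

The next lemma is the point at which we use that $N$ is normal and finitely generated. A level set of $\ell_{r,n}\circ\hat\Theta$ inside one coset may be badly disconnected, so there is no obvious reason for its points to carry the same symbol. They do so because the level set becomes connected once it is tilted into the neighboring cosets. The argument is the one behind the openness of the Bieri--Neumann--Strebel invariant \cite{bns}.

\begin{lemma}
\label{lemma:consistent}
For each coset $q\in\hat Q$ and all $r,n$, there is a function $F_{q,r,n}:\ZZ\to\FF_{p}^{\times}$ such that
$$\sigma_{r,n}(g)(j)=F_{q,r,n}\bigl(\ell_{r,n}(\hat\Theta(g))+j\bigr)\qquad\text{for all }g\in q\text{ and }|j|\leq R.$$
\end{lemma}

\begin{proof}
By rule (1), the map $g\mapsto g\,\sigma_{+}(g)$ is a bijection of $\hat G$ with inverse $g\mapsto g\,\sigma_{-}(g)$. It permutes the cosets of $\hat N$, since $\hat N$ is normal and $\sigma_{+}$ is constant on each coset. Let $q_{t}$ be the image of $q$ under its $t$th iterate, for $t\in\ZZ$. These cosets need not be distinct, so we work in the set
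$$\Omega=\{(g,t):t\in\ZZ,\ g\in q_{t}\}.$$
The map $\Phi(g,t)=(g\,\sigma_{+}(g),t+1)$ is a bijection of $\Omega$, and we call its orbits vertical lines. A horizontal edge joins $(g,t)$ to $(ga,t)$, where $a\in S_{N}$. Define
$$\theta(g,t)=\ell_{r,n}(\hat\Theta(g))+Kt.$$
Then $\theta$ changes by at most $M$ along a horizontal edge, and $\Phi$ increases $\theta$ by an amount between $K-M$ and $K+M$.

Fix $c\in\ZZ$. Say that a point $z=(g,t)$ \emph{sees} $c$ if $|c-\theta(z)|\leq R$, and in that case say that it reads the symbol $\sigma_{r,n}(g)(c-\theta(z))$. Rule (4) says that two points which see $c$, and which are related by $\Phi$ or joined by a horizontal edge, read the same symbol. Along a vertical line, $\theta$ increases by steps between $1$ and $R$. So the points of the line which see $c$ form a nonempty interval, and they all read the same symbol. For $z\in\Omega$, let $\lambda_{c}(z)$ be the symbol read on the vertical line through $z$.

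We claim that $\lambda_{c}(z)=\lambda_{c}(z')$ whenever $z$ and $z'$ are joined by a horizontal edge. We induct on $h=|\theta(z)-c|$. If $h\leq R-M$, then both points see $c$, and the claim holds. Suppose next that $\theta(z)-c=h>R-M$. Write $z=(g,t)$ and $z'=(ga,t)$, and let $s=\sigma_{-}(g)=\sigma_{-}(ga)$. Since $gas=gs\,c(s,a)$ in $\hat G$, the points $\Phi^{-1}z$ and $\Phi^{-1}z'$ are joined by a horizontal path of length at most $\Lambda$. Each vertex $z''$ of this path satisfies
$$M=K-M-\Lambda M\ \leq\ \theta(z)-\theta(z'')\ \leq\ K+M+\Lambda M=R-M.$$
Hence $0<\theta(z'')-c<h$. By induction $\lambda_{c}$ is constant along the path, and so
$$\lambda_{c}(z)=\lambda_{c}(\Phi^{-1}z)=\lambda_{c}(\Phi^{-1}z')=\lambda_{c}(z').$$
If $c-\theta(z)>R-M$, the same argument applies with $\Phi$ and $\sigma_{+}$ in place of $\Phi^{-1}$ and $\sigma_{-}$. This proves the claim.

The set $q\times\{0\}$ is connected by horizontal edges, so $\lambda_{c}$ is constant on it. We let $F_{q,r,n}(c)$ be this constant.
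\end{proof}

\begin{lemma}
\label{lemma:field}
There is a field of rulers $T$ on $\hat Q$ such that $T_{\sigma}(g)=T(g\hat N,\hat\Theta(g))$ for all $g\in\hat G$.
\end{lemma}

\begin{proof}
Fix $q$ and $r$, and put $F(n,c)=F_{q,r,n}(c)$. Given integers $x$ and $y$, there is $g\in q$ such that $\hat\Theta(g)$ has coordinates $x_{r}=x$ and $y_{r}=y$. For any such $g$, Lemma \ref{lemma:consistent} gives
$$\sigma_{r,n}(g)(0)=F(n,x+ny).$$
So by rule (5), the function $n\mapsto F(n,x+ny)$ lies in $\cS$. Each column of $F$ contains a window, and is therefore not constant. We take $T_{q,r}$ to be the ruler given by Corollary \ref{corollary:ruler}.
\end{proof}

\begin{proposition}
\label{proposition:sound}
The configuration $\eta$ lies in $Y$.
\end{proposition}

\begin{proof}
Suppose not. Then $\cM$ rejects $\eta$ from some point of $Q$. So it rejects the pullback $\hat\eta\in A^{\hat Q}$ from some $q_{0}\in\hat Q$. By Proposition \ref{proposition:automaton}(b), the automaton, run on $\hat\eta$ and on the field $T$ of Lemma \ref{lemma:field}, rejects from some $(q_{0},v_{0})$.

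Say that a triple $(e,q,v)$ is recorded if there is $g\in q$ with $\hat\Theta(g)=v$ and $e\in\sigma_{E}(g)$. The triple $(e_{0},q_{0},v_{0})$ is recorded, because $\hat\Theta$ maps $q_{0}$ onto $\ZZ^{d}$. Suppose that $(e,q,v)$ is recorded at $g$, and let
$$(e',s,u)=\delta(e,\hat\eta(q),T(q,v))=\delta(e,\sigma_{A}(g),T_{\sigma}(g)).$$
The vector $u-\int_{g\cdot s}\sigma_{d}$ lies in $U$. Rule (3), applied at $gs$, therefore gives $w\in W$ with $\int_{g\cdot sw}\sigma_{d}=u$. By rule (6), the next triple $(e',qs,v+u)$ of the run is recorded at $gsw$.

It follows that every triple of the run is recorded. In particular $e_{\dagger}$ lies in some $\sigma_{E}(g)$, contrary to rule (6).
\end{proof}

Propositions \ref{proposition:complete} and \ref{proposition:sound} show that $\pi^{*}Y$ is the image of the SFT $X$. This completes the proof of Theorem \ref{theorem:main}.

\section{Strong aperiodicity of extensions.}
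\label{section:aperiodicity}
We now deduce our remaining theorems. The first step makes no assumption about SFTs on $N$.

\begin{corollary}
\label{corollary:stabilizers}
Let $G$ be a finitely generated group and $N$ a finitely generated non-amenable normal subgroup such that $G/N$ has decidable word problem. Then $G$ has a nonempty SFT in which the stabilizer of every point is contained in $N$.
\end{corollary}

\begin{proof}
By \cite{abt}, there is an effectively closed strongly aperiodic subshift $Y$ on $G/N$. Let $X$ be an SFT which maps onto $\pi^{*}Y$. If $h$ fixes a point of $X$, then it fixes the image $\eta\circ\pi$ of that point. So $\pi(h)$ fixes $\eta\in Y$, and $h\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:inherit}]
Let $X$ be as in Corollary \ref{corollary:stabilizers}, and let $X_{N}$ be a strongly aperiodic SFT on $N$. Impose the local rule of $X_{N}$ at every point of $G$. This defines an SFT $X'$ on $G$, which is nonempty because the cosets of $N$ can be filled in independently. If $h$ fixes $(\sigma,\sigma')\in X\times X'$, then $h\in N$ by the choice of $X$. Hence $h$ fixes $\sigma'|_{N}\in X_{N}$, and so $h=1$.
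\end{proof}

Since a group containing a non-amenable subgroup is non-amenable, the theorem can be iterated.

\begin{corollary}
Let $G_{0}\lhd G_{1}\lhd\cdots\lhd G_{k}$ be finitely generated groups such that each $G_{i+1}/G_{i}$ has decidable word problem. If $G_{0}$ is non-amenable and has a strongly aperiodic SFT, then $G_{k}$ has a strongly aperiodic SFT.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{theorem:hyperbolic}]
If $G$ has a strongly aperiodic SFT, then its word problem is decidable by \cite{jeandel}. Conversely, suppose that $G$ has decidable word problem, and let $N$ be a one ended hyperbolic normal subgroup. Then $N$ is non-amenable, and it has a strongly aperiodic SFT by \cite{cgr}. By Theorem \ref{theorem:inherit}, it suffices to decide whether a given word $g$ represents an element of $N$.

Using the words $c(s,a)$, we can write each $g^{-1}ag$, for $a\in S_{N}$, as a word in $S_{N}$. Conjugacy of finite lists of elements is decidable in hyperbolic groups \cite{bh}. So we can decide whether some $n\in N$ satisfies $n^{-1}an=g^{-1}ag$ for all $a\in S_{N}$. If there is none, then $g\notin N$. If there is one, we find it by search. Then $gn^{-1}$ centralizes $N$, so $g\in N$ if and only if $gn^{-1}$ lies in the center of $N$. This center is finite, so the question is settled by the word problem of $G$.
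\end{proof}

\end{document}
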